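\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Observation}[Theorem]{Observation}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dzero}{\mathtt{d}_0}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Ampleness of cotangent bundles of complete intersections]
{A short proof of the ampleness\\ of the cotangent bundles\\
of complete intersections}
\author{Claude}
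\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Xie's Ampleness Theorem, which contains
Debarre's conjecture, over every infinite field and for all large
multidegrees. We write down one system of equations and estimate the degree
of the Serre line bundle on a curve by counting zeros of twisted $1$-forms.
The argument also lowers Xie's degree bound in $\PP^N$ from $N^{N^2}$ to
$4\,(2N)^{\lfloor\log_2N\rfloor}$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Debarre~\cite{Debarre} proved in 2005 that one obtains a variety with ample
cotangent bundle by cutting an $N$-dimensional complex abelian variety with at
least $N/2$ generic, sufficiently ample hypersurfaces. He predicted the same
behaviour in projective space.

\begin{Conjecture}{\bf [Debarre]}
If $c\geq N/2$, a generic complete intersection of $c$ hypersurfaces of large
enough degrees in $\PP^N_{\mathbb C}$ has ample cotangent bundle.
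\end{Conjecture}

By a theorem of Schneider~\cite{Schneider}, the condition $c\geq N/2$ cannot
be weakened.

Brotbek settled the case of surfaces~\cite{Brotbek14}. He then constructed
explicit symmetric differential forms on intersections of Fermat-type
hypersurfaces, and with them treated equal degrees when
$4c\geq 3N-2$~\cite{Brotbek16}. Two solutions of the conjecture grew out of
that work.

Xie~\cite{Xie} proved it over every infinite field for all degrees
$\geq N^{N^2}$. His \emph{moving coefficients method} produces determinantal
symmetric forms on each coordinate stratum. Their base loci are controlled by
an inductive codimension estimate for certain varieties of matrices, and a
\emph{product coup} passes from nearly equal degrees to arbitrary ones.

Independently, Brotbek and Darondeau~\cite{BD} gave a proof in any smooth
projective variety of characteristic zero, for large multiples of a given
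multidegree. They map the projectivized cotangent bundle to a universal family
over a product of Grassmannians, and apply, stratum by stratum, Nakamaye's
theorem and codimension estimates inspired by Benoist~\cite{Benoist}. Deng
made their proof effective. He obtained the bound $16c^2(2N)^{2N+2c}$ using
the product coup~\cite{Deng16}, and the bound $(2N)^{N+3}$ for equal
degrees~\cite{Deng20}. Coskun and Riedl~\cite{CR} found polynomial bounds in
the range $c\geq 2(N-c)-2$.

\medskip
The purpose of this note is to give a short proof of the following.

\begin{Theorem}
For $N\geq2$, Debarre's conjecture holds as soon as all the degrees are at
least $4\,(2N)^{\lfloor\log_2N\rfloor}$.
\end{Theorem}

This is the case $\K=\mathbb C$, $r=a=0$ of the next statement. The word
\emph{generic} refers to a nonempty Zariski open subset of the affine space of
equations.

\begin{Theorem}[\bf Ampleness]\label{main}
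Let $\K$ be an infinite field, and let $N\geq2$ and $c,r,a\geq0$ be integers
with:
\[
2c+r\geq N.
\]
Put:
\[
s:=\min\{c,\lfloor N/2\rfloor\},
\qquad
\dzero:=(a+4)\,(2N)^{\lfloor\log_2N\rfloor}.
\]
Let $d_1,\dots,d_{c+r}$ be positive integers with $d_1,\dots,d_s\geq\dzero$,
let $H_i\subset\PP^N_\K$ be generic hypersurfaces of degrees $d_i$, and set:
\[
V:=H_1\cap\dots\cap H_c,
\qquad
X:=H_1\cap\dots\cap H_{c+r}.
\]
Then $\Omega_V|_X\otimes\cO_X(-a)$ is ample.
\end{Theorem}

For $a=0$ we have $\dzero\leq N^2\,(N^2)^{N-1}\leq N^{N^2}$. For $N=1$ the
scheme $X$ is finite and every degree works. So Theorem~\ref{main} contains
Xie's Ampleness Theorem, including its effective bound.

\medskip
The proof has three ingredients.
\begin{itemize}
\item[\bf (1)] Each of the first $s$ equations contains a pure power $y^d$ of
a coordinate reserved for it. Eliminating this power between the equation and
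its differential leaves one relation among $2N-1$ twisted $1$-forms
(Section~\ref{construction}).
\item[\bf (2)] This relation links two blocks of coordinates. Along a curve,
a count of zeros bounds the height of the union of the blocks in terms of the
height of each (Core Lemma~\ref{core}).
\item[\bf (3)] The blocks come from repeated halving. So at most $\log_2N$
rounds of this estimate lead from single coordinates, which have height zero,
to the degree of the curve (Subsection~\ref{conclusion}).
\end{itemize}
Beyond basic algebraic geometry, we use only that ampleness is open in
families and that an ample line bundle stays ample after tensoring with a nef
one. We need no determinantal codimension estimate, no form of Nakamaye's
theorem, no construction on the coordinate strata and no product coup.

Several ideas come from earlier work. The reduction to one example, the use of
high powers of coordinates with generic coefficients of low degree, and the
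dimension count of Lemma~\ref{base} are common to~\cite{Brotbek16,Xie,BD}.
Singular examples already occur in Xie's product coup, and Wronskian $1$-forms
are used in~\cite{BD}. The Core Lemma adapts the classical Newton polygon
argument that bounds the height of a root of a polynomial. To our knowledge,
the new point is the shape of the equations~\eqref{Fi}, which allows them to be
used one at a time. We have not compared our method with that of the recent
preprint~\cite{Kob} on the related Kobayashi conjecture.

\section{\bf Preliminaries and reduction of the Ampleness Theorem~\ref{main}}

\subsection{The projectivized tangent bundle}
Let $\bP$ be the variety of tangent directions of $\PP^N$. It has dimension
$2N-1$. We write its points as $([z],[\xi])$, where $z$ and $\xi$ are linearly
independent vectors and $\xi$ is taken modulo $z$. Let $\cL$ be the Serre line
bundle of $\bP$, and let $\cH$ be the pullback of $\cO_{\PP^N}(1)$. Tensor
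products of line bundles are written additively.

The map $([z],[\xi])\mapsto([z],[z\wedge\xi])$ embeds $\bP$ in a product of two
projective spaces, and the two hyperplane bundles restrict to $\cH$ and
$\cL+2\cH$. Hence the following line bundle is ample:
\[
\cA:=\cL+4\cH.
\]

To any tuple $F=(F_1,\dots,F_{c+r})$ of homogeneous polynomials of degrees
$d_1,\dots,d_{c+r}$ we attach the closed subscheme of $\bP$:
\[
\bP_F:=\big\{\,F_i(z)=0\ \ (1\leq i\leq c+r),\quad
\dd F_i|_z(\xi)=0\ \ (1\leq i\leq c)\,\big\}.
\]
For generic $F$, the scheme $V$ is smooth and $\bP_F$ is the projectivization
of $\Omega_V|_X$, with Serre line bundle $\cL$. So Theorem~\ref{main} says
that $\cL-a\cH$ is ample on $\bP_F$ for generic $F$.

\subsection{One example suffices}
We use two classical theorems, both valid in any characteristic.
\begin{itemize}
\item[\bf (A)] \emph{Let $Y\to Z$ be a proper morphism of noetherian schemes,
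and let $\mathcal M$ be a line bundle on $Y$. The points of $Z$ on whose fibre
$\mathcal M$ is ample form an open set} \cite[4.7.1]{EGA}; see also
\cite[Theorem~1.2.17]{Lazarsfeld}.
\item[\bf (B)] \emph{On a projective scheme over an algebraically closed
field, the tensor product of an ample line bundle and a nef line bundle is
ample} \cite{Kleiman}; see also \cite[Corollary~1.4.10]{Lazarsfeld}.
\end{itemize}
Here \emph{nef} means of nonnegative degree on every integral curve.

The schemes $\bP_F$ are the fibres of a projective morphism to the affine
$\K$-space of all tuples $F$. By {\bf (A)}, the locus where $\cL-a\cH$ is ample
on $\bP_F$ is open. Ampleness is unaffected by field extension, so it is enough
to find one point of this locus over $\overline\K$. Since {\bf (A)} requires
no flatness, our example may be nonreduced or of excess dimension.
\emph{From now on $\K$ is algebraically closed.}

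\subsection{The Nefness Theorem}
Introduce the positive integers:
\[
\rho:=\lfloor\log_2N\rfloor,
\qquad
\sigma:=\sum_{j=0}^{\rho-1}(2N)^j,
\qquad
\mu:=(a+4)\,\sigma+1.
\]

\begin{Theorem}[\bf Nefness]\label{nef}
For degrees as in Theorem~\ref{main}, there is a tuple $F$ such that
$\sigma\cA-\mu\cH$ is nef on $\bP_F$.
\end{Theorem}

Theorem~\ref{main} follows from this by {\bf (B)}, because:
\[
\mu\,(\cL-a\cH)=\cA+(a+4)\,(\sigma\cA-\mu\cH).
\]
The next two sections prove Theorem~\ref{nef}.

\section{\bf Construction of the hypersurfaces}\label{construction}

\subsection{The exponents}
For $1\leq i\leq s$, put:
\[
m_i:=\Big\lfloor\frac{d_i-3}{2N-2}\Big\rfloor.
\]
The hypothesis $d_i\geq\dzero$ is used only through the following.

\begin{Observation}\label{numerical}
One has $m_i\geq\mu$ and $d_i-3+m_i\leq2N\,m_i$.
\end{Observation}

\begin{proof}
We have $\sigma=1$ if $N\leq3$, and $\sigma>2N$ otherwise. In both cases
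$\mu\geq2N-1$. Since $(2N)^\rho=(2N-1)\,\sigma+1$, we get:
\[
\dzero-3=(2N-1)(\mu-1)+a+1\geq(2N-2)\,\mu.
\]
Hence $m_i\geq\mu\geq 2N-1$, and so
$d_i-3<(2N-2)(m_i+1)\leq(2N-1)\,m_i$.
\end{proof}

\subsection{Halving algorithm}
Name the $N+1$ homogeneous coordinates:
\[
x_0,\dots,x_s,\qquad y_1,\dots,y_s,\qquad w_1,\dots,w_{N-2s}.
\]
Start from the set $\{0,\dots,s\}$. As long as some part has at least two
elements, cut it into two parts whose sizes differ by at most one. Each cut
adds one part and we end with $s+1$ singletons, so there are exactly $s$ cuts.
List them in any order:
\[
S_i=A_i\sqcup B_i\qquad(1\leq i\leq s).
\]
To the $i$-th cut we attach the polynomial of degree $d_i$:
\begin{equation}\label{Fi}
F_i:=y_i^{d_i}+\sum_{k=0}^{2N-2}T_{i,k},
\qquad
T_{i,k}:=\sum_{p\in A_i}\,\sum_{q\in B_i}
\ell_{i,k}^{\,p,q}\;x_p^{1+km_i}\;x_q^{d_i-2-km_i}.
\end{equation}
The $\ell_{i,k}^{\,p,q}$ are linear forms in all $N+1$ coordinates, to be
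chosen in Lemma~\ref{base}. All the exponents are positive, because
$km_i\leq d_i-3$.

Next, $c+r\geq N-s$. If $s=c$, this is the hypothesis $2c+r\geq N$. Otherwise
$c>s=\lfloor N/2\rfloor$, and then $c+s\geq N$. We may therefore set:
\begin{equation}\label{Fw}
F_{s+j}:=w_j^{d_{s+j}}\qquad(1\leq j\leq N-2s).
\end{equation}
Any remaining $F_i$ are chosen arbitrarily.

\begin{Observation}\label{nozero}
The coordinates $x_0,\dots,x_s$ have no common zero on $\bP_F$.
\end{Observation}

\begin{proof}
At such a zero, all $y_i$ would vanish by~\eqref{Fi}, and all $w_j$
by~\eqref{Fw}.
\end{proof}

\subsection{Twisted $1$-forms and their base locus}
For a coordinate $u$ and a homogeneous polynomial $T$ of degree $d$, consider
the Wronskian:
\[
\W_u(T):=u^{d+1}\,\dd\big(T/u^d\big)=u\,\dd T-d\cdot T\,\dd u.
\]
By Euler's identity, this polynomial $1$-form vanishes on $\xi=z$. It is
therefore a global section of $\Omega_{\PP^N}(d+1)$, that is, a global section
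on $\bP$ of:
\begin{equation}\label{bundle}
\cL+(d+1)\,\cH=\cA+(d-3)\,\cH.
\end{equation}
Locally on $\bP$, we can represent $z$ and $\xi$ by regular vector-valued
functions. This trivializes $\cH$ and $\cL$, and the section becomes the
function:
\begin{equation}\label{local}
u(z)\,\sum_{j=0}^N\frac{\partial T}{\partial z_j}(z)\,\xi_j
\;-\;d\cdot T(z)\,u(\xi).
\end{equation}

For $1\leq i\leq s$ and a coordinate $u$, define the open subset of $\bP$:
\[
U_{i,u}:=\bigcup_{p\in A_i,\ q\in B_i}\{u\,x_p\,x_q\neq0\}.
\]

\begin{Lemma}\label{base}
For a generic choice of the linear forms in~\eqref{Fi}, and for all $i$ and
$u$, the sections $\W_u(T_{i,0}),\dots,\W_u(T_{i,2N-2})$ have only finitely
many common zeros in $U_{i,u}$.
\end{Lemma}

\begin{proof}
It suffices to treat one pair $(i,u)$. Let $E$ be the vector space of all
choices of the linear forms. Fix $([z],[\xi])\in U_{i,u}$. Take $p\in A_i$ and
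$q\in B_i$ with $(u\,x_p\,x_q)(z)\neq0$, and a linear form $\ell$ with
$\ell(z)=0$ and $\ell(\xi)=1$. For $T=\ell\,x_p^e\,x_q^f$, the value
of~\eqref{local} is $(u\,x_p^e\,x_q^f)(z)\neq0$.

So the vanishing of $\W_u(T_{i,k})$ at $([z],[\xi])$ is a nontrivial linear
condition on $E$. Different values of $k$ involve disjoint sets of parameters,
so these $2N-1$ conditions are independent. As $\dim U_{i,u}=2N-1$, the common
zero locus in $E\times U_{i,u}$ has dimension at most $\dim E$. Its generic
fibre over $E$ is therefore finite or empty.
\end{proof}

Fix such a choice. This completes the definition of $F$.

\section{\bf The engine of the proof}

\subsection{Heights along a curve}
Let $C$ be the normalization of an integral curve in $\bP_F$. We pull all line
bundles and sections back to $C$, and put:
\[
h:=\deg_C\cH,\qquad\lambda:=\deg_C\cA>0.
\]
To prove Theorem~\ref{nef}, we must show that $h\leq\sigma\lambda/\mu$.

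Let $S\subset\{0,\dots,s\}$. If $x_j$ vanishes identically on $C$ for all
$j\in S$, put $h_S:=0$. Otherwise put:
\begin{equation}\label{height}
h_S:=h-\sum_{t\in C}\,\min_{j\in S}\,\ord_t(x_j),
\end{equation}
with the convention $\ord_t(0)=+\infty$. This is the height of the point
$[x_j]_{j\in S}$ over the function field of $C$. A nonzero section of $\cH$
has exactly $h$ zeros on $C$, counted with multiplicity. Together with
Observation~\ref{nozero}, this gives:
\begin{equation}\label{ends}
h_S\geq0,\qquad h_{\{j\}}=0,\qquad h_{\{0,\dots,s\}}=h.
\end{equation}

\subsection{The Core Lemma}

\begin{Lemma}[\bf Core Lemma]\label{core}
For every $1\leq i\leq s$, one has:
\[
h_{S_i}\leq2N\,\max\{h_{A_i},h_{B_i}\}+\frac{\lambda}{\mu}.
\]
\end{Lemma}

\begin{proof}
We drop the index $i$. If $x_p$ vanishes identically on $C$ for all $p\in A$,
then $h_S=h_B$ and the inequality is clear. The same holds with $A$ and $B$
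exchanged. So assume that each of $A$ and $B$ indexes a coordinate that is not
identically zero on $C$.

\smallskip
\emph{Step 1: eliminating $y$.}
If $y\not\equiv0$ on $C$, take $u:=y$. Otherwise let $u$ be any coordinate with
$u\not\equiv0$ on $C$. In both cases, since $d\geq2$, the section:
\[
\W_u(y^d)=d\cdot y^{d-1}\,(u\,\dd y-y\,\dd u)
\]
vanishes on $C$. The section $\W_u(F_i)$ also vanishes on $C$, by the
definition of $\bP_F$ and because $i\leq c$. Writing
$\omega_k:=\W_u(T_k)|_C$, we obtain:
\begin{equation}\label{relation}
\omega_0+\omega_1+\dots+\omega_{2N-2}=0.
\end{equation}
All but finitely many points of $C$ map into $U_{i,u}$. So by Lemma~\ref{base}
the $\omega_k$ are not all zero. \emph{Let $k$ be the least index with
$\omega_k\neq0$.}

\smallskip
\emph{Step 2: the order of $\omega_k$ at a point.}
Fix $t\in C$ and put:
\[
\alpha:=\min_{p\in A}\,\ord_t(x_p),
\qquad
\beta:=\min_{q\in B}\,\ord_t(x_q).
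\]
Both are finite. Consider the ideals $I_A:=(x_p)_{p\in A}$ and
$I_B:=(x_q)_{q\in B}$ of the polynomial ring. By~\eqref{Fi}, the polynomial
$T_l$ and its partial derivatives lie in $I_A^{\,lm}\,I_B^{\,d-3-lm}$.
Hence~\eqref{local} gives:
\[
\ord_t(\omega_l)\;\geq\;\nu_l:=lm\,\alpha+(d-3-lm)\,\beta
\qquad(0\leq l\leq2N-2).
\]
We claim that:
\begin{equation}\label{gain}
\ord_t(\omega_k)\;\geq\;
km\,\alpha+(d-3-km)\,\beta+m\,\big(\alpha-\min\{\alpha,\beta\}\big).
\end{equation}
If $\alpha\leq\beta$, the right side is $\nu_k$, and we are done. If
$\alpha>\beta$, the right side is $\nu_{k+1}$, and $\nu_l$ increases with $l$.
The claim then follows from~\eqref{relation}, which reads
$\omega_k=-\sum_{l>k}\omega_l$.

\smallskip
\emph{Step 3: counting zeros.}
By~\eqref{bundle}, the nonzero section $\omega_k$ has $\lambda+(d-3)\,h$ zeros.
By~\eqref{height}, the sums of $\alpha$, $\beta$ and $\min\{\alpha,\beta\}$
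over all $t\in C$ are $h-h_A$, $h-h_B$ and $h-h_S$. Summing~\eqref{gain}
therefore yields:
\[
\lambda+(d-3)\,h\;\geq\;km\,(h-h_A)+(d-3-km)(h-h_B)+m\,(h_S-h_A).
\]
The terms in $h$ cancel. Since $d-3-km\geq0$, we are left with:
\[
m\,h_S\;\leq\;\lambda+(k+1)\,m\,h_A+(d-3-km)\,h_B
\;\leq\;\lambda+(d-3+m)\,\max\{h_A,h_B\}.
\]
Divide by $m$ and apply Observation~\ref{numerical}.
\end{proof}

\subsection{Proof of the Nefness Theorem~\ref{nef}}\label{conclusion}
We show by induction on $n\geq0$ that every set $S$ occurring in the halving
algorithm with $|S|\leq2^n$ satisfies:
\[
h_S\;\leq\;\frac{\lambda}{\mu}\,\sum_{j=0}^{n-1}(2N)^j.
\]
For singletons this follows from~\eqref{ends}. Any other such $S$ is cut into
two parts with at most $2^{n-1}$ elements each, and the Core Lemma gives the
induction step.

Finally $s\leq N/2<2^\rho$, so $\{0,\dots,s\}$ has at most $2^\rho$ elements.
By~\eqref{ends} we conclude:
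\[
h=h_{\{0,\dots,s\}}\leq\frac{\sigma\lambda}{\mu}.
\]
Thus $\sigma\cA-\mu\cH$ has nonnegative degree on every integral curve in
$\bP_F$. This proves Theorem~\ref{nef}, and with it Theorem~\ref{main}. \qed

\section{\bf Some complements}

\subsection{Other ambient varieties}
Over an algebraically closed field, Theorem~\ref{main} holds with the same
$\dzero$ when $\PP^N$ is replaced by a smooth projective variety
$M\subset\PP^{N'}$ of dimension $N$, which is the setting of~\cite{BD}. Take
for $\bP$ the variety of tangent directions of $M$. It has dimension $2N-1$ and
is closed in that of $\PP^{N'}$, so $\cA$ is still ample. Take as
``coordinates'' $N+1$ linear forms without common zero on $M$, and let the
$\ell_{i,k}^{\,p,q}$ range over all linear forms on $\PP^{N'}$. The sum
in~\eqref{local} now runs up to $N'$, and the proof is otherwise unchanged.

\subsection{The size of the degree bound}
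Each round of halving costs a factor $2N$. The reason is that Lemma~\ref{base}
asks for $\dim\bP=2N-1$ terms in~\eqref{Fi}, which limits the gap $m_i$ between
consecutive exponents to about $d_i/2N$. The resulting bound $N^{O(\log N)}$ is
weaker than those of~\cite{Brotbek14,Brotbek16,CR} in the ranges they cover.
Our argument does not give a polynomial bound in the whole range $2c+r\geq N$.

\end{document}
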